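# A short proof of the Duraj–Konieczny–Potępa diameter theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duraj, Konieczny and Potępa showed how to decide whether a graph has diameter at most $k$ in time $\tilde O(k|E|n^{1-1/d})$ if it has distance VC-dimension $d$, and in time $\tilde O(kn^{7/4})$ if it is an intersection graph of translates of a convex polygon. Their geometric theorem needs a second algorithm and a persistent data structure with lazy propagation and hashing. We prove both theorems with one algorithm, which sorts bit strings and merges lists of intervals. The key observation is that the planarity argument bounding the VC-dimension of balls around vertices also works for balls around suitable pieces of neighbourhoods. As a by-product, the polygon algorithm becomes Las Vegas.

## 1. Introduction

Let $G=(V,E)$ be an undirected, unweighted graph with $n\ge2$ vertices. The problem $k$-Diameter asks whether all distances in $G$ are at most $k$. We may assume $1\le k\le n$. The *distance VC-dimension* of $G$ is the VC-dimension of its family of balls.

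"With high probability" (w.h.p.) means with probability at least $1-n^{-c}$ for any fixed $c$, and $\tilde O$ hides polylogarithmic factors. Geometric computation is on a real RAM with the floor function.

We prove the two main theorems of Duraj, Konieczny and Potępa [11] in the following form. Both algorithms always answer correctly.

**Theorem A.** *For graphs of distance VC-dimension at most $d$, where $d\ge 2$, $k$-Diameter can be solved in time $O(k(n+|E|)\,n^{1-1/d}\log^2 n)$ w.h.p.*

**Theorem B.** *Let $F$ be a convex $s$-gon, for example a unit square, and let $V$ be a set of $n$ points in the plane. Join $u,v\in V$ when $u+F$ meets $v+F$. Given $F$ and $V$, $k$-Diameter for this graph can be solved in time $O(s^3kn^{7/4}\log^3 n)$ w.h.p.*

The constant in Theorem B does not depend on $F$, and no general position is assumed. Section 5 also recovers the theorem of [11] on implicitly given graphs, although Theorem B no longer needs it.

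### Previous work

Ducoffe, Habib and Viennot [10] introduced the method of growing all balls one step at a time, storing them as intervals of a low-crossing order in the sense of Chazelle and Welzl [7]. Duraj, Konieczny and Potępa [11] obtained the exponents above by using orders that are good on average. Their polygon algorithm is Monte Carlo.

Chan, Chang, Gao, Kisfaludi-Bak, Le and Zheng [4] recast the geometric step as an "interval cover" data-structure problem. For unit squares they solve it deterministically with $n^{o(1)}$ overhead. For unrestricted diameter they obtain time $\tilde O(|E|n^{1-1/(2d)})$ in VC-dimension $d$, and $n^{15/8+o(1)}$ for unit squares. For unit squares and constant $k$, the same authors later achieved $n^{1+o(1)}$ [5], extending the case $k=2$ of Bringmann et al. [3]. These bounds do not subsume Theorems A and B.

Csikós and Mustafa [9] recently gave a simple construction of orders with near-optimal worst-case crossing number. It takes quadratic time, which is too slow here.

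### What is new

**No dynamic geometric data structure.** A ball of radius $r+1$ is a union of balls of radius $r$. One would like to share partial unions between vertices, as in a range tree. The obstacle is that a partial union may consist of many intervals even when the full union does not. This is why [11] and [4] need special data structures.

We choose partial unions that have dimension at most 4 *all together* (Lemma 5). The sparse-graph algorithm then runs unchanged. Lemma 5 replaces the usual bound on distance VC-dimension and needs only two more crossing cases. Persistence, lazy propagation, hashing, the simulated BFS and the second diameter algorithm of [11] all disappear. Squares and general polygons are treated at once.

**The order is one lexicographic sort.** Lemma 1 uses the random refinement of [11]; see also [4]. We analyse it by one union bound and one sum. This removes the $\varepsilon$-net theorem, the VC bound for symmetric differences, the dyadic sampling levels, the spanning tree and the Euler tour. The algorithm does not need to know $d$.

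**Ideas we keep.** Ball growing is from [10]. Degree-weighted sampling and changing the order by symmetry are from [11]. Union circuits are a standard form of graph compression [12, 2]. The $K_5$ argument goes back to Chepoi, Estellon and Vaxès [8], and was used for intersection graphs in [1, 11, 6]. Dimension bounds for a different kind of partial union appear in the unit-disk algorithm of [4].

### Two classical tools

Sets $S_1,\dots,S_h\subseteq V$ are *independent* if for every $I\subseteq\{1,\dots,h\}$ some vertex lies in $S_i$ exactly for $i\in I$. A list of sets, with repetitions allowed, has *dimension at most $d$* if no $d+1$ of its entries are independent. This is the dual VC-dimension. Beyond elementary facts, we use only the following two results.

* **Sauer–Shelah lemma** [14, 15]. In a list of dimension at most $d$, any $h$ entries give rise to at most $\sum_{i\le d}\binom hi\le(h+1)^d$ membership patterns of vertices.
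* **Van Kampen–Flores theorem in the plane** [13, Theorem 5.1.1]. For every continuous map of $K_5$ into the plane, some two edges without a common endpoint have intersecting images.

## 2. Sorting gives a good order

Fix an order $v_1,\dots,v_n$ of $V$, and let $v_0$ be a dummy that lies in no set. The *cut list* of $S\subseteq V$ is the increasing list of those $i\in\{1,\dots,n\}$ for which exactly one of $v_{i-1},v_i$ lies in $S$. It describes $S$ as a union of intervals.

**Lemma 1.** *Let $S_1,\dots,S_m\subseteq V$ have dimension at most $d$, where $d\ge2$. Draw $t=\lceil\sqrt n\rceil$ entries independently and uniformly. Label each vertex with the $t$ bits recording its membership in the drawn sets, and sort $V$ lexicographically by label, breaking ties arbitrarily. Then w.h.p. the cut lists of $S_1,\dots,S_m$ have total length $O(mn^{1-1/d}\log n)$.*

*Proof.* For a pair of vertices, let $\delta$ be the fraction of the $m$ entries containing exactly one of the two. Let $\ell$ be the first position where their labels differ, with $\ell=t+1$ if the labels are equal. For every integer $h\ge0$,
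$$\Pr[\ell>h]\le(1-\delta)^h\le e^{-\delta h}.$$
For $\delta>0$ take $h=\lceil (c+2)\ln n/\delta\rceil$. By a union bound, with probability at least $1-n^{-c}$ every pair satisfies
$$\delta\le \lambda/\ell,\qquad\text{where }\lambda=1+(c+2)\ln n .$$

Let $\ell_1\le\dots\le\ell_{n-1}$ be the values of $\ell$ on the $n-1$ consecutive pairs of the order, arranged increasingly. For $h\le t$, vertices with the same first $h$ bits form an interval. So by Sauer–Shelah, fewer than $(h+1)^d$ consecutive pairs have $\ell\le h$. This also holds for $h=t+1$, since $n\le t^2$.

Taking $h=\ell_j$ gives $j<(\ell_j+1)^d\le(2\ell_j)^d$. The total length of the cut lists is therefore at most
$$m+m\sum_{j=1}^{n-1}\frac{\lambda}{\ell_j}\;\le\; m+2m\lambda\sum_{j=1}^{n-1}j^{-1/d}\;\le\; m+4m\lambda n^{1-1/d}.\qquad\blacksquare$$

## 3. The algorithm

For $C\subseteq V$, let $B_r(C)$ be the set of vertices within distance $r$ of some vertex of $C$. Write $B_r(v)=B_r(\{v\})$ and $N[v]=B_1(v)$. Clearly
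$$B_r(C\cup C')=B_r(C)\cup B_r(C'),\qquad B_r(N[v])=B_{r+1}(v),\tag{1}$$
$$u\in B_r(v)\iff v\in B_r(u).\tag{2}$$

A *union circuit* for $G$ is a directed acyclic graph without isolated nodes, whose nodes carry subsets of $V$ as follows.

* Each vertex $v$ has its own input node, carrying $\{v\}$, and its own separate output node, carrying $N[v]$.
* Inputs have no incoming arcs. Every other node carries the union of the sets at its in-neighbours.

Arcs are called *wires*, and a wire carries the set at its tail. Since $v\in N[v]$, every singleton is carried by some wire.

The circuit has *dimension at most $d$* if, for each fixed $r\ge0$, the list $B_r(C_1),\dots,B_r(C_m)$ does, where $C_1,\dots,C_m$ are the sets on its $m$ wires.

**Proposition 2.** *Given a union circuit for $G$ with $m$ wires and dimension at most $d$, where $d\ge2$, $k$-Diameter can be solved without error in time $O(kmn^{1-1/d}\log^2n)$ w.h.p.*

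*Proof.* **Orders.** Draw $\lceil\sqrt n\rceil$ random wires. A backward search in the circuit lists the union of the sets at any given nodes in time $O(m)$. So for each drawn wire, with set $C$, we can list $B_0(C)=C$ and then successively
$$B_{r+1}(C)=\bigcup_{v\in B_r(C)}N[v],$$
in time $O(m)$ per radius.

For $r=0,\dots,k$, radix-sort $V$ by membership in the drawn sets $B_r(C)$, and call this order $\pi_r$. All this takes time $O(km\sqrt n)$. By Lemma 1 and a union bound over $r$, w.h.p. the following holds for every $r\le k$:

> $(*)$ In the order $\pi_r$, the cut lists of $B_r(C_1),\dots,B_r(C_m)$ have total length at most $L=O(mn^{1-1/d}\log n)$.

We use $(*)$ only to bound the running time.

For $r=0,\dots,k$ we now compute the cut lists of all balls $B_r(v)$ in the order $\pi_r$. This is trivial for $r=0$. Passing from $r$ to $r+1$ takes two steps.

**Grow.** Place the cut list of $B_r(v)$ at the input of $v$. Evaluate the circuit in topological order, forming each union by sorting the incoming interval endpoints and sweeping. By (1), the node that carried $C$ now holds $B_r(C)$. In particular, the output of $v$ holds $B_{r+1}(v)$, still in the order $\pi_r$.

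By $(*)$, this takes time $O(L\log n)$. The output lists have total length at most $L$, because every cut of a union is a cut of one of its terms.

**Reorder.** Write $\pi_{r+1}=(u_1,\dots,u_n)$ and put $B_{r+1}(u_0)=\emptyset$. By (2), the index $i$ belongs to the new cut list of $B_{r+1}(v)$ exactly when
$$v\in B_{r+1}(u_{i-1})\,\triangle\,B_{r+1}(u_i).$$
For $i=1,\dots,n$, list this symmetric difference by merging the two output lists, and append $i$ to the new list of each vertex found.

Each output list is merged at most twice. The new lists have total length at most $L$, by $(*)$ for $r+1$ and because every singleton is on a wire. So this step takes time $O(L)$.

Finally, answer yes if and only if $B_k(v)=V$ for every $v$. The total time is $O(km\sqrt n+kL\log n)$, as claimed. ∎

**Proof of Theorem A.** Wire the input of $u$ to the output of $v$ whenever $u\in N[v]$. This circuit has $n+2|E|$ wires, each carrying a singleton. If $B_r(u_1),\dots,B_r(u_{d+1})$ were independent, then by (2) the balls of radius $r$ would shatter the $d+1$ distinct vertices $u_1,\dots,u_{d+1}$. So the circuit has dimension at most $d$, and Proposition 2 applies. ∎

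## 4. Polygons

It suffices to construct a union circuit of near-linear size and dimension at most 4.

### 4.1 Coordinates

Let $K=F-F$ and $K_q=q+K$. Then $K$ is an origin-symmetric convex polygon with at most $2s$ sides, so it is the unit ball of a norm $\|\cdot\|$. For points of the plane, write $a\sim b$ if $\|a-b\|\le1$. This holds exactly when $a+F$ meets $b+F$. Thus $N[q]=V\cap K_q$ for $q\in V$.

Let $f_1,\dots,f_s$ be the edge vectors of $F$. Minkowski addition of convex polygons merges their edge vectors, so
$$K=\sum_{i=1}^s\,[-f_i/2,\;f_i/2].$$
Indeed, both sides are origin-symmetric and have edge vectors $\pm f_1,\dots,\pm f_s$.

Renumber so that $|\det(f_1,f_2)|$ is largest among all pairs. Apply to $V$ and $F$ the linear map taking $f_1,f_2$ to $(2,0),(0,2)$. The graph is unchanged, and by maximality every $f_i$ now lies in $[-2,2]^2$. The first two summands of $K$ add up to $[-1,1]^2$. Hence
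$$[-1,1]^2\subseteq K\subseteq[-s,s]^2,\quad\text{and }K\text{ is a union of translates of }[-1,1]^2.\tag{3}$$

### 4.2 The circuit

Partition the plane into *cells* $[i,i+1)\times[j,j+1)$ with $i,j\in\mathbb Z$. In each cell containing points of $V$, build a balanced search tree whose leaves are their distinct $x$-coordinates.

A *box* is either the closed axis-parallel bounding box of the points below a tree node, or a single point of $V$. Each box lies in one cell, any two boxes are nested or disjoint, and each point of $V$ lies in $O(\log n)$ boxes.

A *piece* is a set of the form
$$P=R\cap K_q=R\cap H,$$
where $R$ is a box, $q\in V$, and $H$ is the closed halfplane containing $K_q$ and bounded by the line through one of its sides. In other words, inside $R$ only one side of $K_q$ matters. Every singleton $\{v\}\subseteq V$ is a piece: take $R=\{v\}$ and $q=v$.

**Lemma 3.** *In time $O(s^3n\log^2n)$ one can build a union circuit with $O(s^3n\log n)$ wires, each carrying $V\cap P$ for some piece $P$.*

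*Proof.* Fix $q\in V$ and write
$$K_q=\{(x,y):x\in J,\ \beta(x)\le y\le\tau(x)\},$$
where $J$ is an interval. By (3), $\tau-\beta\ge2$ on $J$.

Let $Q$ be one of the $O(s^2)$ cells meeting $q+[-s,s]^2$, and let $y_0$ be the height of its bottom side. Consider $(x,y)\in Q$ with $x\in J$. If $\beta(x)\le y_0$, the condition $\beta(x)\le y$ holds automatically. Otherwise the condition $y\le\tau(x)$ holds automatically. Since $\beta$ is convex, the first case occurs on an interval of values of $x$.

Split $J$ at the ends of that interval and at the $x$-coordinates of the vertices of $K_q$. This partitions $J$ into $O(s)$ intervals, over each of which a single side decides whether a point of $Q$ lies in $K_q$. The search tree of $Q$ covers the points of $V\cap Q$ over such an interval by $O(\log n)$ boxes lying over that interval. Each of these boxes meets $K_q$ in a piece.

So $N[q]$ is the union of $O(s^3\log n)$ sets $V\cap P$. Create a node for each and wire it to the output of $q$.

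It remains to feed these nodes. Group them by the box $R$ and the side of $K$ that they use. Within a group the halfplanes are translates of one another, so the pieces are nested. Sort the halfplanes and the points of $V\cap R$ along their common normal. Feed each node from its predecessor in the group, if any, and from the inputs of the points that it gains.

This adds at most one wire per node and $|V\cap R|$ wires per group. The latter sum to $O(sn\log n)$. Each group involves $O(n)$ items, and sorting dominates the running time. ∎

### 4.3 The circuit has dimension at most 4

All segments below are closed and may be single points.

**Lemma 4.** *Suppose that the segments $ab$ and $pp'$ meet.*

*(a) If $a\sim b$ and $p\sim p'$, then $a\sim p$ or $b\sim p'$.*

*(b) If $a\sim b$ and $p,p'$ lie in a piece $P$, then $a\sim p$, or $a\sim p'$, or $b\in P$.*

*(c) If $p,p'$ lie in a piece $P$ and $a,b$ lie in a piece $P'$, then one of the four points lies in $P\cap P'$.*

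*Proof.* (a) The triangle inequality through a common point of the segments gives
$$\|a-p\|+\|b-p'\|\le\|a-b\|+\|p-p'\|\le2.$$

(b) Write $P=R\cap K_q$ and suppose $b\notin P$. We first find a point $w$ with $P\subseteq K_w$ and $b\notin K_w$. If $b\notin K_q$, take $w=q$. Otherwise $b\notin R$. Say $b$ lies strictly to the right of $R$; the other three directions are handled in the same way. By (3), a rightmost point of $K$ lies on the right side of an axis-parallel $2\times2$ square contained in $K$. Translate $K$ so that this square covers $R$ and their right sides are aligned. This translate is the required $K_w$.

Let $T$ be the possibly degenerate triangle $wpp'$. Since $p,p'$ lie in one cell, (3) gives $p\sim p'$. Thus $T\subseteq K_w\cap K_p$, and in particular $b\notin T$.

If $a\in T$, then $a\sim p$. Otherwise $ab$ meets $T$ and has both ends outside $T$, so it meets $pw$ or $p'w$. Since $b\not\sim w$, part (a) gives $a\sim p$ or $a\sim p'$.

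(c) The boxes $R$ of $P$ and $R'$ of $P'$ meet, so they are nested. By symmetry assume $R\subseteq R'$, and write $P'=R'\cap H'$. The segment $pp'$ meets $ab\subseteq H'$, so one of $p,p'$ lies in the halfplane $H'$. That point also lies in $R'$, and hence in $P'$. ∎

**Lemma 5.** *For any $r\ge0$ and any pieces $P_1,\dots,P_5$, the five sets $S_i=B_r(V\cap P_i)$ are not independent.*

*Proof.* Suppose they are. For each $I\subseteq\{1,\dots,5\}$ of size one or two, choose a vertex $u_I$ that lies in $S_i$ exactly for $i\in I$. For each $i\in I$, choose a walk $W_{I,i}$ in $G$ from $u_I$ to $V\cap P_i$ with exactly $r$ steps, allowing a step to stay in place. Let $z_i\in P_i$ be the last vertex of $W_{\{i\},i}$.

For $i\ne j$, let $\gamma_{ij}$ be the polygonal curve that follows $W_{\{i,j\},i}$ and then takes a *final segment* to $z_i$. Together, $\gamma_{ij}$ and $\gamma_{ji}$ join $z_i$ to $z_j$, so these curves map $K_5$ into the plane. By the van Kampen–Flores theorem we may renumber so that $\gamma_{12}$ meets $\gamma_{34}$.

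Call the walks $W_{\{1,2\},1}$ and $W_{\{1\},1}$ *red*, and the walks $W_{\{3,4\},3}$ and $W_{\{3\},3}$ *blue*. A red walk starts outside $S_3$ and ends in $P_1$. A blue walk starts outside $S_1$ and ends in $P_3$. So for every red walk $a_0,\dots,a_r$ and every blue walk $b_0,\dots,b_r$:

* **(i)** no $a_i$ lies in $P_3$, and no $b_j$ lies in $P_1$;
* **(ii)** $a_i\not\sim b_j$ whenever $i\ne j$.

To see (ii), suppose $a_i\sim b_j$ with $i<j$. Then $a_0,\dots,a_i,b_j,\dots,b_r$ reaches $P_3$ in at most $r$ steps, although $a_0\notin S_3$. The case $i>j$ is symmetric.

Some segment of $\gamma_{12}$ meets some segment of $\gamma_{34}$. There are three cases.

* *Two steps $a_ia_{i+1}$ and $b_jb_{j+1}$.* If $i\ne j$, Lemma 4(a) gives $a_i\sim b_j$ or $a_{i+1}\sim b_{j+1}$. If $i=j$, apply it with the second segment reversed to get $a_i\sim b_{i+1}$ or $a_{i+1}\sim b_i$. Each outcome contradicts (ii).
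* *A step and a final segment.* By symmetry, the step is $a_ia_{i+1}$ with $i<r$, and the final segment joins the last vertices $p,p'\in P_3$ of the two blue walks. By (ii), $a_i\not\sim p$ and $a_i\not\sim p'$. By (i), $a_{i+1}\notin P_3$. This contradicts Lemma 4(b).
* *Two final segments.* By Lemma 4(c), the last vertex of a red or blue walk lies in $P_1\cap P_3$. This contradicts (i). ∎

**Proof of Theorem B.** The circuit of Lemma 3 has $m=O(s^3n\log n)$ wires, and by Lemma 5 it has dimension at most 4. Apply Proposition 2 with $d=4$. ∎

## 5. Implicitly given graphs

For completeness we derive the remaining theorem of [11]. A *neighbour set data structure* stores handles to vertex sets, starting with $\emptyset$. Old handles remain valid. After $\tilde O(n)$ initialization time it supports two operations:

* $\mathrm{Add}(S,v)$ returns a handle to $S\cup N[v]$ in time $\tilde O(1)$.
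* $\mathrm{Diff}(S,S')$ lists $S\triangle S'$ in time $\tilde O(1+|S\triangle S'|)$.

**Theorem C.** *Given such a structure for a graph of distance VC-dimension at most $d$, where $d\ge2$, $k$-Diameter can be solved in time $\tilde O(kn^{2-1/d})$ w.h.p.*

*Proof.* Follow the proof of Proposition 2 with the $n$ singletons in place of the wire sets. As in Theorem A, their balls of each radius have dimension at most $d$, so $L=O(n^{2-1/d}\log n)$. A sampled ball is grown by one step using at most $n$ Add operations and one Diff against $\emptyset$. The orders therefore cost $\tilde O(kn^{3/2})$.

For *Grow*, take a balanced binary tree whose leaves are the vertices in the order $\pi_r$. Split each interval of each ball $B_r(u)$ into the leaf sets of $O(\log n)$ subtrees, and write $u$ at their roots. Traverse the tree from the root, starting with $\emptyset$. At each node, apply Add for every vertex written there and pass the resulting handle to both children. At the leaf $v$ this produces
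$$\bigcup_{u:\,v\in B_r(u)}N[u]=B_{r+1}(v).$$

For *Reorder*, obtain the symmetric differences by Diff. Both steps take time $\tilde O(L)$. ∎
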